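\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newcommand{\Hh}{\mathcal H}
\newcommand{\bE}{\mathbf E}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inte}{int}

\title[The first width and the shortest geodesic networks]{The first width of a non-negatively curved disk is the least length of a geodesic network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact surface with non-negative curvature and strictly convex boundary, the first min-max width is shown to be the least length of a free boundary geodesic network. No restriction is placed on the number or the parity of the junctions, and the multiplicities may be any real numbers not smaller than one. All networks of least length are classified. Besides the simple free boundary geodesics and the boundary loops of Donato and Montezuma, there is exactly one more type, a loop with a stem, which requires a flat region.

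The inequality also holds on non-negatively curved two-spheres. In higher dimensions, with non-negative Ricci curvature, it is proved for stationary varifolds which separate the components of their complement, and it is shown to fail without this hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The first width $\omega(M)$ of a compact Riemannian manifold is the lowest critical value produced by the min-max theory of Almgren and Pitts \cite{Pitts}. It is the infimum of the numbers $\ell$ such that $M$ can be swept out by relative cycles modulo $2$, of codimension one and mass at most $\ell$, with no concentration of mass; see \cite{LMN}. Two questions arise: which critical points realize this value, and whether some critical point lies below it.

On a surface the critical points are geodesic networks. Calabi and Cao \cite{CC} used the width to prove that a shortest closed geodesic of a non-negatively curved two-sphere is simple. Chodosh and Mantoulidis \cite{CM} showed that all the widths of a closed surface are realized by unions of closed geodesics, and Marx-Kuo, Sarnataro and Stryker \cite{MSS} bounded their index and number of crossings. For surfaces with boundary the theory was developed by Donato \cite{Don}. See also \cite{Ko} for embedded free boundary geodesics, and \cite{ChCh}, \cite{DDPS} for work towards realizing the widths by billiard trajectories.

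The work closest to this one is that of Donato and Montezuma \cite{DM}. They proved that, if the curvature $K$ is non-negative and the boundary is strictly convex, then $\omega(M)$ is the length of a simple free boundary geodesic or of a geodesic loop with vertex on the boundary. Their Proposition 4.3 also bounds $\omega(M)$ by the length of any network with integer multiplicities whose sum at each interior junction is even. That argument divides the complementary regions into two classes, which is not possible in the presence of a triple junction.

In this paper, a \emph{geodesic network} $V$ is a non-empty finite graph embedded in $M$, without isolated vertices, whose edges $e$ are geodesics with real multiplicities $m_e\geq 1$. The unit vectors leaving a vertex along the edges, added with these multiplicities, must give zero at interior vertices, and a vector normal to $\partial M$ at boundary vertices. Loops and closed geodesics are allowed as edges, and interior vertices of degree two are erased. The length of $V$ is $L(V)=\sum m_eL(e)$. The free boundary geodesic networks of \cite{DM} are those with integer multiplicities. The main result is the following.

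\subsection{Theorem}\label{thm-main}
{\em Let $M$ be a compact connected surface with $K\geq 0$ and non-empty strictly convex boundary. Then every geodesic network $V$ in $M$ satisfies
$$L(V)\geq \omega(M).$$
If equality holds, then $V$ is one of the following:
\begin{enumerate}
\item[(a)] a simple free boundary geodesic with multiplicity one;
\item[(b)] a simple geodesic loop with multiplicity one, whose vertex is on $\partial M$ and which makes equal angles with $\partial M$;
\item[(c)] a simple geodesic loop with multiplicity one and an interior vertex of angle $\theta<\pi$, together with a segment of multiplicity $2\cos(\theta/2)$ which leaves the vertex and meets $\partial M$ orthogonally.
\end{enumerate}
In case (c), the foot of the segment is the vertex of a loop of type (b) and length $\omega(M)$, and $K$ vanishes between the two loops.}

\medskip

Some network has length $\omega(M)$, by Theorem 2.5 of \cite{DM}. Hence the width is the least length of a geodesic network. If $K>0$ on a dense set, then the conclusion of \cite{DM} holds for \emph{every} network of that length.

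Case (c) occurs, even with multiplicity one. Take the flat cone of angle $\pi/3$ and radius $1$, and round off its apex within distance $1/4$. Geodesics with both ends on the boundary which enter the rounded part have length at least $3/2$. The others are not orthogonal to the boundary, and the loops among them have length $1$ or $\sqrt3$. Thus $\omega(M)=1$. For $1/2<r<1$, the loop based at distance $r$ from the apex has length $r$ and angle $2\pi/3$. With the radial segment of length $1-r$ it forms a network of length $\omega(M)$ that has a triple junction.

The same proof extends the theorem of Calabi and Cao to networks.

\subsection{Theorem}\label{thm-sphere}
{\em On a two-sphere with $K\geq0$, every geodesic network has length at least $\omega(M)$. In particular, none is shorter than the shortest closed geodesic. If $K>0$, a network of length $\omega(M)$ is a simple closed geodesic with multiplicity one.}

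\medskip

In higher dimensions, Zhou \cite{Zhou} and Wang \cite{Wang} compared the width with the areas of embedded minimal hypersurfaces, under positivity assumptions on the Ricci curvature. The next result allows arbitrary singularities.

\subsection{Theorem}\label{thm-high}
{\em Let $M^{n+1}$, $n\geq1$, be compact and connected, with $\Ric\geq0$ and with empty or strictly convex boundary. Let $V\neq0$ be a rectifiable $n$-varifold in $M$ which is stationary with free boundary and has density at least one almost everywhere. Let $S$ be its support, and let $S_0$ be the set of points of $S\setminus\partial M$ which lie on the reduced boundary of no component of $M\setminus S$. Then
$$\omega(M)\leq \Hh^n(S)+\Hh^n(S_0).$$
In particular, $\omega(M)\leq 2\|V\|(M)$. If $\Hh^n(S_0)=0$, or more generally if the density is at least two almost everywhere on $S_0$, then $\omega(M)\leq\|V\|(M)$.}

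\medskip

Where $S$ is smooth, $S_0$ is the part with the same component on both sides. The term $\Hh^n(S_0)$ cannot be dropped, even in simply connected manifolds, so the literal extension of Theorems \ref{thm-main} and \ref{thm-sphere} is false.

\subsection{Theorem}\label{thm-counter}
{\em There is a metric of positive sectional curvature on $S^3$ with a non-zero stationary integral $2$-varifold of mass less than the width. For each $m\geq2$, there is a metric on $S^3\times D^m$, with $\Ric>0$ and strictly convex boundary, which has a non-zero free boundary stationary integral varifold of codimension one and mass less than the width.}

\medskip

Whether such an example exists in a convex three-ball is not decided here.

The method compares $\omega(M)$ with partitions into any number of regions. Call a set small if it can be shrunk to the empty set with perimeter below $\omega(M)$. If a partition into small sets had total interface below $\omega(M)$, minimizing among such partitions would give a stable one. This is excluded by pushing each region outwards in turn and adding the second variations, since the terms along the triple junctions cancel in the sum. Variations of this kind, and the idea of taking their trace, come from the work of Milman and Neeman on isoperimetric clusters \cite{MN1}, \cite{MN2}. The instability of theta-graphs when $K>0$ was proved by Adelstein and Vargas Pallete \cite{AV}. The minimization has to allow changes of topology, because Cheng \cite{Cheng} found stable networks on convex surfaces. On a surface there remains the problem of edges with the same region on both sides. These are removed by sliding a geodesic loop along them.

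\textbf{Organization of the paper.} Small sets are introduced in Section \ref{sec-small}, and the inequality for partitions is proved in Section \ref{sec-part}. Section \ref{sec-var} contains the proof of Theorem \ref{thm-high}. In Section \ref{sec-faces} the regions determined by a network are swept out, and in Section \ref{sec-eq} the equality case is studied when every edge separates two regions. The proofs of Theorems \ref{thm-main}, \ref{thm-sphere} and \ref{thm-counter} are completed in Section \ref{sec-proofs}.

\section{Small sets and sweepouts}\label{sec-small}

Let $M^{n+1}$ be as in Theorem \ref{thm-high}, regarded as a domain in a closed manifold, and write $\omega=\omega(M)>0$. The distance $b$ to $\partial M$ is smooth and concave near $\partial M$. Shortest paths in $M$ are geodesics, and they meet $\partial M$ only at their ends, transversally.

Subsets of $M$ are considered up to null sets, and their distance is the volume $|E\triangle E'|$. The perimeter of $E$ in $\inte M$ is $P(E)$, and $\partial^*E\subset\inte M$ is its reduced boundary. A continuous path of sets $E_t$ is \emph{admissible} if $\sup_{t,x}P(E_t;B(x,r))\to0$ as $r\to0$. If such a path goes from $\emptyset$ to $M$, then the cycles $\partial E_t$ form a sweepout, and so $\sup_tP(E_t)\geq\omega$.

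\subsection{Definition}
A set $E$ is \emph{small} if there is an admissible path from $\emptyset$ to $E$ with $\sup_tP(E_t)<\omega$.

\medskip

Thus $\emptyset$ is small and $M$ is not. The next lemma is a form of the usual interpolation argument; compare \cite{Pitts}, \cite{Zhou}, \cite{CL}.

\subsection{Lemma}\label{lem-clopen}
{\em Suppose that $E_j\to E$ and $\sup_jP(E_j)<\omega$. Then, for large $j$, $E_j$ is small if and only if $E$ is small. In particular, smallness is preserved along any continuous path with $\sup_tP(E_t)<\omega$.}

\begin{proof}
It suffices to prove the claim along a subsequence of any given sequence. Fix $\delta>0$ with $\sup_jP(E_j)+3\delta<\omega$. Cover $M$ by open balls $B_1,\dots,B_m$ so small that $P(E;\overline{B}_a)\leq\delta$, and that all concentric spheres in $\overline B_a$ have area at most $\delta$. By the coarea formula, after adjusting the radii and passing to a subsequence, the spheres $\partial B_a$ carry no perimeter of $E$ or $E_j$, and the traces satisfy $\int_{\partial B_a}|1_E-1_{E_j}|\to0$.

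Let $U_a=B_1\cup\dots\cup B_{a-1}$. For $a=1,\dots,m$ in turn, let $U=U_a\cup B$, where the ball $B$ grows from the center of $B_a$ to $B_a$. The sets $(E\cap U)\cup(E_j\setminus U)$ form a path from $E_j$ to $E$. It is admissible, because the boundaries lie in the union of $\partial B$ and a fixed set of finite $\Hh^n$-measure. The perimeters are at most
$$P(E;U_a)+P(E_j;M\setminus U_a)+2\delta+o(1).$$
By lower semicontinuity $P(E;U_a)\leq P(E_j;U_a)+o(1)$, so they are at most $P(E_j)+3\delta$ for large $j$.
\end{proof}

\section{Partitions into small sets}\label{sec-part}

Consider partitions $\bE=(E_1,\dots,E_k)$ of $M$, with $k$ fixed and empty cells allowed, with the distance $\sum|E_i\triangle E_i'|$. A partition is \emph{trivial} if one cell is $M$. The area of the interface is
$$A(\bE)=\tfrac12\sum_iP(E_i)=\Hh^n\Big(\bigcup_i\partial^*E_i\Big),$$
so that $P(E_i)\leq A(\bE)$ for every $i$.

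A weight is used to avoid questions of boundary regularity. Let $\psi$ be smooth, concave and non-decreasing on $[0,\infty)$, with $\psi(t)=t$ near $0$ and $\psi(t)=1$ for $t\geq2$. For small $\sigma>0$ put $\rho=\psi(b/\sigma)^3$. If $\partial M=\emptyset$, put $\rho=1$ and omit every step that involves $b$. The function $-\log\rho$ is convex, and therefore
$$\Ric_\rho:=\Ric-\nabla^2\log\rho\geq0\quad\text{in }\inte M.$$
Let $A_\sigma(\bE)$ be the integral of $\rho$ over the interface, let $v_i=\int_{E_i}\rho$, and set
$$\mathcal F_\sigma(\bE)=A_\sigma(\bE)-\varepsilon\sum_iv_i^2,\qquad\varepsilon>0.$$

The following remark is used to construct variations. Given three pairwise transverse hypersurfaces through a submanifold of codimension two, one can prescribe smoothly the normal components of a vector field along them, provided these come from a single vector at each point of the submanifold. Indeed, choose coordinates in which the hypersurfaces are $\{x=0\}$, $\{y=0\}$, $\{x+y=0\}$. Once the first two components are matched, the error in the third is divisible by $x$, and a field $xh\,\partial_x$ corrects it.

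\subsection{Proposition}\label{prop-unstable}
{\em Every local minimizer $\bE$ of $\mathcal F_\sigma$ with $A_\sigma(\bE)<\infty$ is trivial.}

\begin{proof}
\emph{Regularity.} In small balls of $\inte M$, the partition minimizes $A_\sigma$ up to an error bounded by a constant times the volume that is changed. The standard theory of such partitions applies; see Part IV of \cite{Maggi}, and \cite{CES}. The interface is a multiplicity one varifold with locally bounded mean curvature. It agrees almost everywhere with its support $\Sigma\subset\inte M$, which satisfies $\Hh^n(\Sigma\cap B(x,r))\leq Cr^n$ locally. Its tangent cones are interfaces of minimizing conical partitions of $\mathbb R^{n+1}$.

Suppose that a tangent cone at $x$ is invariant along an $(n-1)$-dimensional subspace. Its cross-section consists of rays. Two consecutive rays at an angle less than $2\pi/3$ could be shortened by inserting a tripod. So the cone is a hyperplane, or three half-hyperplanes at angles $2\pi/3$. In the first case $\Sigma$ is a smooth hypersurface near $x$, by Allard's theorem \cite{All}. In the second case it consists near $x$ of three $C^{1,\alpha}$ sheets with a common boundary, by Simon's theorem \cite{Sim}; see \cite{CES} for varifolds with bounded mean curvature in any codimension. The sheets separate three different cells. In the metric $\rho^{2/n}g$ their mean curvatures are smooth functions of the position, so they are smooth up to the common boundary \cite{KNS}, \cite[Theorem 2]{Kru}.

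The remaining points form a relatively closed set $Z$, at which no tangent cone has $n-1$ directions of invariance. It is empty if $n=1$, and it is countably $(n-2)$-rectifiable by the theorem of Naber and Valtorta \cite{NV}.

\emph{Second variation.} Let $\Sigma_{jl}$ be the smooth interface between $E_j$ and $E_l$, and let $\nu_{jl}$ be its unit normal pointing into $E_l$. Let $X$ be a smooth vector field with compact support in $\inte M\setminus Z$, and put $u=\langle X,\nu_{jl}\rangle$. The partition is critical for $A_\sigma-\sum\lambda_jv_j$, with the constants $\lambda_j=2\varepsilon v_j(\bE)$. The second variation of this functional is
$$Q(X)=\sum_{j<l}\left[\int_{\Sigma_{jl}}\Big(|\nabla^\Sigma u|^2-\big(|\mathrm{II}|^2+\Ric_\rho(\nu,\nu)\big)u^2\Big)\rho-\int_{\partial\Sigma_{jl}}q_{jl}\,u^2\rho\right];$$
see \cite{HMRR}, and \cite{MN2} for weighted manifolds. Along the junction of $E_j,E_l,E_m$ one has $q_{jl}=(\kappa_{jm}+\kappa_{lm})/\sqrt3$, where $\kappa_{jm}=-\kappa_{mj}$ is the normal curvature of $\Sigma_{jm}$ in the conormal direction, with respect to $\nu_{jm}$. Hence
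\begin{equation}\label{eq-q}
q_{jl}+q_{lm}+q_{mj}=0.
\end{equation}
Local minimality of $\mathcal F_\sigma$ gives $Q(X)\geq2\varepsilon\sum_j(\delta v_j(X))^2$.

Fix $\eta\in C_c^\infty(\inte M\setminus Z)$. For each $i$ there is a field $X_i$ whose normal component is $\eta$ on the boundary of $E_i$, outwards, and zero on the other interfaces. To see this, note that at a junction the only relation among the normals is $\nu_{jl}+\nu_{lm}+\nu_{mj}=0$. The prescribed components satisfy it, so the remark above and a partition of unity produce $X_i$. On $\Sigma_{jl}$ exactly two of these fields, $X_j$ and $X_l$, have a normal component, and for both $u^2=\eta^2$. By \eqref{eq-q} the junction terms cancel in $\sum_iQ(X_i)$. It follows that
\begin{equation}\label{eq-trace}
\int_\Sigma|\nabla^\Sigma\eta|^2\rho\ \geq\ \varepsilon\sum_i\Big(\int_{\partial^*E_i}\eta\rho\Big)^2.
\end{equation}
By approximation, $\eta$ may be taken Lipschitz.

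\emph{Cutting off.} For small $s$, compare $\bE$ with the partition in which the collar $\{b<s\}$ is given to $E_1$. This yields $\int_{\Sigma\cap\{b<s\}}\rho\leq Cs^3$. So a function of $b$ which rises linearly from $0$ at $s/2$ to $1$ at $s$ has weighted Dirichlet integral at most $Cs$ on $\Sigma$.

The compact set $Z\cap\{b\geq s/2\}$ is the union of an $\Hh^{n-2}$-null set and countably many compact sets of finite $\Hh^{n-2}$-measure. Cover one of the latter by small balls with $\sum r_a^{n-2}\leq C$. The area bound then gives functions with values in $[0,1]$, equal to $1$ near the set, supported arbitrarily close to it, and with uniformly bounded Dirichlet integral on $\Sigma$. The average of many such functions, whose gradients have disjoint supports, has arbitrarily small Dirichlet integral. For the null set, $\sum r_a^{n-2}$ is itself arbitrarily small, and one cutoff is used for each ball. Choose the errors to be summable and take the maximum of finitely many of these functions. The result equals $1$ near $Z\cap\{b\geq s/2\}$, is supported close to $Z$, and has arbitrarily small Dirichlet integral.

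Consequently there are functions $0\leq\eta\leq1$, allowed in \eqref{eq-trace}, which tend to $1$ almost everywhere on $\Sigma$ while the left side tends to zero. Thus $A_\sigma(\bE)=0$, and $\bE$ is trivial because $M$ is connected.
\end{proof}

\subsection{Proposition}\label{prop-part}
{\em If all cells of a partition $\bE$ are small, then $A(\bE)\geq\omega$.}

\begin{proof}
Otherwise choose $\varepsilon>0$ with $\Lambda:=A(\bE)+\varepsilon|M|^2<\omega$. The space $\mathcal P$ of partitions with $A\leq\Lambda$ is compact. Let $\mathcal U\subset\mathcal P$ consist of those whose cells are all small. By Lemma \ref{lem-clopen}, $\mathcal U$ is open and closed in $\mathcal P$. It contains $\bE$ and no trivial partition. Let $2r>0$ be the distance from $\mathcal U$ to $\mathcal P\setminus\mathcal U$.

As in \cite{KS}, minimize $\mathcal F_\sigma$ over all partitions at distance at most $r$ from $\mathcal U$. A minimizer $\bE^\sigma$ exists, by compactness in $BV_{loc}(\inte M)$ and lower semicontinuity. Comparison with $\bE$ gives $A_\sigma(\bE^\sigma)\leq\Lambda$. Since $\rho=1$ on $\{b\geq2\sigma\}$, a subsequence converges, as $\sigma\to0$, to an element of $\mathcal P$. The limit is within distance $r$ of $\mathcal U$, so it belongs to $\mathcal U$. Hence, for some small $\sigma$, the partition $\bE^\sigma$ is at distance less than $r$ from $\mathcal U$. It is then a non-trivial local minimizer of $\mathcal F_\sigma$, contradicting Proposition \ref{prop-unstable}.
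\end{proof}

\section{The complement of a stationary varifold}\label{sec-var}

Let $V$ and $S$ be as in Theorem \ref{thm-high}. Let $d$ be the distance to $S$ in $M$, and $\nu$ the outward unit normal of $\partial M$. The first lemma is the maximum principle of Solomon and White \cite{SW}, in a form which includes boundary points.

\subsection{Lemma}\label{lem-max}
{\em Let $h$ be smooth near $y\in S$, with $\nabla h(y)\neq0$, and with $\partial_\nu h(y)>0$ if $y\in\partial M$. If $h|_S$ has a local minimum at $y$, then the trace of $\nabla^2h(y)$ on $\nabla h(y)^\perp$ is non-negative.}

\begin{proof}
First, $\delta V(X)\geq0$ whenever $\langle X,\nu\rangle\geq0$ on $\partial M$. Indeed, extend $\langle X,\nu\rangle$ to a smooth $f\geq0$, and let $\chi\geq0$ be a non-increasing cutoff with $\chi(0)=1$. Then $X$ differs from $X_s=-f\chi(b/s)\nabla b$ by a field tangent to $\partial M$. Since $b$ is concave, $\operatorname{div}_TX_s\geq-C\chi(b/s)|\nabla^Tb|$ for every hyperplane $T$. The integral of the right side tends to zero with $s$, because $\nabla^Tb=0$ for $V$-almost every $(x,T)$ with $x\in\partial M$.

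Suppose that the trace is negative. One may assume that $h(y)=0$ and, after adding the fourth power of the distance to $y$, that the minimum is strict. For large $a$, one has $\tr_T\nabla^2h-a|\nabla^Th|^2<0$ for all hyperplanes at points near $y$. For small $s$, the field $X=\chi(h/s)e^{-ah}\nabla h$, cut off outside a neighborhood of $y$, satisfies $\langle X,\nu\rangle\geq0$ and $\delta V(X)<0$. This is a contradiction.
\end{proof}

\subsection{Lemma}\label{lem-level}
{\em Let $E$ be a union of components of $M\setminus S$, and let $E^t=E\cap\{d>t\}$. Then $p(E)=\lim_{t\to0}|E\setminus E^t|/t$ exists, and $P(E^t)\leq p(E)$ for all $t\geq0$.}

\begin{proof}
Let a smooth function $\varphi$ touch $d$ from below at $x\in\inte M\setminus S$. Let $\gamma:[0,r]\to M$ be a unit speed shortest path from $x$ to $S$, ending at $y$. Then $\nabla\varphi(x)=-\gamma'(0)$, and $\varphi(\gamma(s))\leq r-s$ gives $\nabla^2\varphi(\gamma'(0),\gamma'(0))\leq0$. For a small parallel field $W\perp\gamma'$ and a small number $\tau$, consider the curve
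$$s\mapsto\exp_{\gamma(s)}\big(W(s)+(\tau s/r)\gamma'(s)\big).$$
Define $h$ at its final point as its length minus the value of $\varphi$ at its initial point. This is a smooth function near $y$, with $h(y)=0$ and $\nabla h(y)=\gamma'(r)$. If the final point lies in $S$, then the curve lies in $M$ by transversality, and so $h\geq0$ there. Lemma \ref{lem-max} and the second variation of length give
$$0\leq-\int_0^r\Ric(\gamma',\gamma')\,ds-\tr_{\gamma'(0)^\perp}\nabla^2\varphi(x).$$
Thus $\Delta\varphi(x)\leq0$. So $d$ is superharmonic in $\inte M\setminus S$, in the viscosity sense and hence in the sense of distributions.

Test this on $E$ with $\zeta(d)\min\{1,b/s\}$, where $0\leq\zeta\in C^\infty_c(0,\infty)$. At almost every point where $\zeta(d)\neq0$, the geodesic with velocity $-\nabla d$ stays in $M$ for a definite time. This forces $\langle\nabla d,\nabla b\rangle\leq C\sqrt b$. Letting $s\to0$ and using $|\nabla d|=1$, one finds
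$$\int_0^\infty\zeta'(t)P(E^t)\,dt=\int_E\zeta'(d)\geq0.$$
So $P(E^t)$ agrees almost everywhere with a non-increasing function. By the coarea formula, the limit of that function at $0$ is $p(E)$. The path $E^t$ is continuous, so the bound holds for every $t$ by lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-high}]
The interior and free boundary monotonicity formulas \cite{All}, \cite{GJ}, \cite{LZ} give $\|V\|(B(x,r))\geq cr^n$ for $x\in S$ and small $r$. Hence $S$ is a compact rectifiable set with $\Hh^n(S)\leq\|V\|(M)$. For such a set, the density bound implies that the Minkowski content equals $\Hh^n(S)$; apply \cite[Theorem 2.104]{AFP} in almost isometric charts. The $t$-neighborhood of $S$ in the ambient closed manifold contains the outer normal segments over $S\cap\partial M$. Discarding them gives
$$p(M\setminus S)\leq2\Hh^n(S)-\Hh^n(S\cap\partial M).$$

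Enumerate the components of $M\setminus S$. Let $\bE^k$ consist of the first $k-1$ of them and the union of the rest. As $k\to\infty$,
$$A(\bE^k)\nearrow\Hh^n(S)-\Hh^n(S\cap\partial M)-\Hh^n(S_0).$$
For each cell $E_i$ of $\bE^k$, Lemma \ref{lem-level} gives
$$p(E_i)\leq p(M\setminus S)-\sum_{j\neq i}P(E_j)\leq p(M\setminus S)-A(\bE^k).$$
The limit of the right side is at most $\Hh^n(S)+\Hh^n(S_0)$. If this number were less than $\omega$, then for large $k$ every cell would be small, by Lemmas \ref{lem-level} and \ref{lem-clopen}, while $A(\bE^k)<\omega$. This contradicts Proposition \ref{prop-part}.
\end{proof}

\section{Sweeping out the faces of a geodesic network}\label{sec-faces}

From now on $M$ is a surface as in Theorem \ref{thm-main} or \ref{thm-sphere}. In the first case, Gauss--Bonnet shows that $M$ is a disk with $\int_MK<2\pi$. In particular, it contains no simple closed geodesic.

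Let $Q$ be a component of the complement of a non-empty finite geodesic graph, and let $\widehat Q$ be its completion in the path metric. The boundary of $\widehat Q$ consists of geodesic \emph{sides} and arcs of $\partial M$. Call $Q$ a \emph{convex polygon} if the angles between sides are less than $\pi$, and the angles between a side and $\partial M$ are at most $\pi/2$. An edge is \emph{doubled} if it has $Q$ on both sides. It then gives two sides of $\widehat Q$, and it does not contribute to $P(Q)$.

By Gauss--Bonnet, the completion of a convex polygon is a disk with at most one arc of $\partial M$. The only exception is a flat annulus bounded by two closed geodesics of a sphere, and this has no doubled edges. The \emph{faces} of a network are the components of its complement. The balancing condition at the vertices makes them convex polygons. In particular, every network in a disk meets $\partial M$.

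\subsection{Lemma}\label{lem-convex}
{\em Let $Q_1,\dots,Q_m$ be disjoint convex polygons without doubled edges. If $\sum P(Q_i)<\omega$, then their union is small.}

\begin{proof}
Let $d$ be the distance in $\widehat Q_i$ to the union of the sides. By the angle conditions, a path realizing $d$ is a geodesic orthogonal to a side. Along it, the normal Jacobi field with $J(0)=1$ and $J'(0)=0$ satisfies $0\leq J\leq1$, as $K\geq0$. So every level set of $d$ has length at most $P(Q_i)$. Apply Lemma \ref{lem-clopen} to the union of the sets $\{d>t\}$.
\end{proof}

For a polygon with doubled edges, this sweepout would count those edges twice. A better one is constructed next. Fix a point $o$, on $\partial M$ if $M$ is a disk, and otherwise outside $Q$ and the interiors of its doubled edges. The same $o$ is used for polygons cut out of $Q$.

Let $e$ be a doubled edge. A simple closed curve in $(Q\cup e)\cap\inte M$ which crosses $e$ once separates $M$. Parametrize $e$ by arc length, starting on the side which does not contain $o$, and let $e^\pm$ be its two copies in $\partial\widehat Q$. Let $\Gamma_e$ be the closed arc of $\partial\widehat Q$ from $e^+(0)$ to $e^-(0)$ which does not contain these copies. It does not meet $\partial M$. Two transverse closed curves in $M$ cross an even number of times. Hence, if $\Gamma_e$ contains one copy of a doubled edge $e'$, then it contains both copies and also $\Gamma_{e'}$. So some doubled edge is \emph{innermost}, meaning that $\Gamma_e$ contains no copy of a doubled edge.

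Let $\Theta_e$ be the sum of the exterior angles of $\widehat Q$ on $\Gamma_e$, including its two ends. Define
$$w_e=2\cos\big(\tfrac12\min\{\Theta_e,\pi\}\big),\qquad c(Q)=P(Q)+\sum_{e\text{ doubled}}w_eL(e).$$

\subsection{Lemma}\label{lem-slide}
{\em Let $Q$ be a convex polygon which is not small, and let $e$ be an innermost doubled edge. Let $0<s\leq L(e)$ satisfy $P(Q)+w_es<\omega$. Then there is a simple geodesic $\gamma$ in $\widehat Q$ from $e^+(s)$ to $e^-(s)$ with the following properties. The part $Q'$ of $Q$ on the side of $\gamma$ away from $\Gamma_e$ is a convex polygon which is not small, and $c(Q')\leq c(Q)$. If $c(Q')=c(Q)$, $s<L(e)$ and $w_e>0$, then $K=0$ on $Q\setminus Q'$.}

\begin{proof}
Consider Lipschitz paths $\gamma$ in $\widehat Q$ from $e^+(t)$ to $e^-(t)$, with $0\leq t\leq s$. Close $\gamma$ with the arc of $\partial\widehat Q$ that does not contain $\Gamma_e$, and let $Q(\gamma)$ be the set of points with odd winding number. Thus $Q(\Gamma_e)=Q$. The copies of doubled edges in the closing arc cancel modulo $2$ in $M$, so
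$$P(Q(\gamma))\leq P(Q)-L(\Gamma_e)+L(\gamma).$$
Call $\gamma$ \emph{large} if $Q(\gamma)$ is not small. Fix $w>w_e$ with $P(Q)+ws<\omega$. The set $Q(\gamma)$ varies continuously under uniform convergence. By Lemma \ref{lem-clopen}, being large is an open and closed condition among paths of length at most $L(\Gamma_e)+ws$.

Suppose that such a path is shortest among the large paths with the same ends. Then it is locally length minimizing, so it is a geodesic, because $\widehat Q$ is convex. It is also simple. Otherwise, reversing one of its loops would give a path with a corner, with the same length and the same set $Q(\gamma)$. Hence $Q(\gamma)$, which is not empty, is a convex polygon. By Gauss--Bonnet, its exterior angles at the ends of $\gamma$ add up to the sum of the exterior angles of $Q$ which they replace, plus $\int_{Q\setminus Q(\gamma)}K$. For $t<L(e)$, these two angles $\alpha,\beta\in(0,\pi)$ therefore satisfy
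\begin{equation}\label{eq-GB}
\alpha+\beta=\Theta_e+\int_{Q\setminus Q(\gamma)}K.
\end{equation}

Now minimize $L(\gamma)-wt$ over all large paths and all $t\in[0,s]$. The infimum is at most $L(\Gamma_e)$, and it is attained by the Arzel\`a--Ascoli theorem. Suppose that $t<s$ at the minimum. Moving both ends forward along $e^\pm$ changes the length at the rate
$$\cos\alpha+\cos\beta=2\cos\frac{\alpha+\beta}2\cos\frac{\alpha-\beta}2\leq w_e<w,$$
by \eqref{eq-GB}. This contradicts minimality, so $t=s$. Letting $w\searrow w_e$, one concludes that a shortest large path $\gamma$ with $t=s$ satisfies $L(\gamma)\leq L(\Gamma_e)+w_es$.

Put $Q'=Q(\gamma)$, so that $P(Q')\leq P(Q)+w_es$. The doubled edges of $Q'$ are those of $Q$ with $e([0,s])$ removed. By the comparison of exterior angles above, none of their numbers $\Theta$ has decreased. Thus $c(Q')\leq c(Q)$. If $s<L(e)$, the number $\Theta$ of the remaining part of $e$ is given by \eqref{eq-GB}. When $\Theta_e<\pi$, equality therefore forces the integral there to vanish.
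\end{proof}

\subsection{Corollary}\label{cor-c}
{\em A convex polygon with $c(Q)<\omega$ is small.}

\begin{proof}
If it were not, Lemma \ref{lem-slide} with $s=L(e)$ would remove its doubled edges one at a time. The last polygon would contradict Lemma \ref{lem-convex}.
\end{proof}

\subsection{Lemma}\label{lem-balance}
{\em Let $e$ be a doubled edge of a face $F$ of a network. Then $w_e\leq m_e$. If equality holds, then $\Gamma_e$ is a single loop of multiplicity one and angle $\theta=\Theta_e<\pi$, its vertex has degree three, and it makes equal angles with $e$.}

\begin{proof}
If $\Theta_e\geq\pi$, then $w_e=0<m_e$. Otherwise, let $\theta\leq\Theta_e<\pi$ be the sum of the exterior angles at $e^+(0)$ and $e^-(0)$. At the interior vertex $e(0)$, the other half-edges lie in a sector of angle $\theta$ bounded by two of them. Project the balancing condition onto the bisector of that sector. All multiplicities are at least one, so
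$$m_e\geq2\cos(\theta/2)\geq w_e.$$
Equality in the first step means that there are just these two other half-edges, with multiplicity one, and that $e$ is opposite to the bisector. Equality in the second means that $\Gamma_e$ has no other corner.
\end{proof}

\subsection{Proposition}\label{prop-ineq}
{\em Every geodesic network $V$ satisfies $L(V)\geq\omega$.}

\begin{proof}
By Lemma \ref{lem-balance}, every face satisfies
\begin{equation}\label{eq-face}
c(F)\leq\sum_{e\subset\partial F}m_eL(e)\leq L(V),
\end{equation}
where each edge is counted once. Suppose that $L(V)<\omega$. Then all faces are small, by Corollary \ref{cor-c}. They form a partition with $A\leq L(V)<\omega$, contradicting Proposition \ref{prop-part}.
\end{proof}

\section{Shortest networks without doubled edges}\label{sec-eq}

In this section $M$ is either a disk as in Theorem \ref{thm-main}, or a sphere with $K>0$. The cutting of corners in the second case of the next proof follows \cite{CC} and Section 5 of \cite{DM}.

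\subsection{Proposition}\label{prop-eq}
{\em Let $V$ be a network without doubled edges and with $L(V)=\omega$. Then $V$ is of type (a) or (b), or it is a simple closed geodesic with multiplicity one.}

\begin{proof}
Let $N$ be the support of $V$. The partition into faces has $A=L(N)$, and $P(F)\leq L(N)$ for each face. Lemma \ref{lem-convex} and Proposition \ref{prop-part} exclude $L(N)<\omega$. So all multiplicities equal one. Also, $N$ is connected, by Proposition \ref{prop-ineq} applied to its components.

Let $X$ be a vector field tangent to $\partial M$ whose normal component $u$ is constant along each edge, and let $\phi_s$ be its flow. Then
\begin{equation}\label{eq-second}
\frac{d^2}{ds^2}\Big|_{s=0}L(\phi_s(N))=-\int_NKu^2-\sum_{x\in N\cap\partial M}k(x)|X(x)|^2|R_x|.
\end{equation}
Here $k>0$ is the geodesic curvature of $\partial M$, and $R_x\neq0$ is the sum of the unit vectors leaving $x$ along the edges.

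\emph{Case 1: every face has perimeter less than $\omega$.} Then all faces are small. Suppose that partitions with $A<\omega$ converge to the partition into faces. By lower semicontinuity, the perimeter of each cell converges to that of the corresponding face. Lemma \ref{lem-clopen} shows that the cells are eventually small, contradicting Proposition \ref{prop-part}. So the partition into faces is a local minimizer of $A$.

It follows that every interior vertex is a triple junction with angles $2\pi/3$, since otherwise a tripod could be inserted. Every boundary vertex has degree one, since otherwise an edge makes an acute angle with $\partial M$, and its end could be replaced by a perpendicular. Choose a face $F$, adjacent to $\partial M$ if $M$ is a disk. As in Section \ref{sec-part}, there is a field $X$ with outward normal component $1$ on the sides of $F$, and with $u=0$ on the other edges. Then \eqref{eq-second} is negative, contradicting local minimality.

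\emph{Case 2: some face $F$ has perimeter $\omega$.} Then every edge separates $F$ from the union $G$ of the other faces. Call a vertex a junction if it is not a boundary vertex of degree one. Around a junction the corners belong alternately to $F$ and $G$. Their angles are less than $\pi$, and less than $\pi/2$ for the corners along $\partial M$.

Given such a corner, let $T_t$ be the triangle cut off by the segment joining the points at distance $t$ on its two half-edges. For a corner along $\partial M$, use instead the perpendicular to $\partial M$ from the point at distance $t$ on its half-edge. For small $t$, removing $T_t$ from its face leaves a convex polygon, and lowers the perimeter by at least $at$, for some $a>0$. So, if $T$ is a corner of $F$ and $T'$ is a corner of $G$, then $F\setminus T_t$ and $G\setminus T'_t$ are small by Lemma \ref{lem-convex}.

Suppose that $T$ and $T'$ can be chosen with no common half-edge. The sets $(F\setminus T_t)\cup T'_\tau$, for $0\leq\tau\leq t$, have perimeter at most $\omega-at$. Hence $(F\setminus T_t)\cup T'_t$ is small. By symmetry, so is its complement $(G\setminus T'_t)\cup T_t$. This contradicts Proposition \ref{prop-part}.

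Such a choice exists if there are two junctions. It also exists at an interior junction of degree at least six, or at a boundary junction of degree at least three, by taking the first and the fourth corners. So $N$ has at most one junction, which is either a crossing of two geodesics or a boundary vertex of degree two. If there is no junction, or if $N$ is a loop with vertex on $\partial M$, the proposition is proved.

In the remaining situations there is a field $X$ with $|u|=1$ on all edges. For a crossing, use unit normals along the immersed geodesics which form $N$; the two conditions at the crossing are independent. For a boundary junction, $N$ consists of two edges which leave it at equal angles and end orthogonally on $\partial M$. A suitable vector tangent to $\partial M$ at the junction has normal components of length one on both edges, and these are extended as constants. By \eqref{eq-second}, $L(\phi_s(N))<\omega$ for small $s\neq0$.

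Fix a corner $T$ of $F$ at the junction and a small $t$. For small $s$ the set $\phi_s(F\setminus T_t)$ is small, by Lemma \ref{lem-clopen}. As $\phi_s$ is almost an isometry, cutting the corner still lowers the length, so
$$P(\phi_s(F\setminus T_\tau))\leq L(\phi_s(N))<\omega\qquad\text{for }0\leq\tau\leq t.$$
Hence $\phi_s(F)$ is small, and likewise $\phi_s(G)$. This again contradicts Proposition \ref{prop-part}.
\end{proof}

\section{Proof of the main theorem and a counterexample}\label{sec-proofs}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-sphere}]
The inequality is Proposition \ref{prop-ineq}. On a sphere, $\omega$ is a sum of lengths of closed geodesics \cite{CM}, which gives the comparison with the shortest one. By Proposition \ref{prop-eq}, it remains to study a network $V$ with $L(V)=\omega$ which has a doubled edge $e$.

The partition into faces then has $A<\omega$, so some face $F$ is not small. By Corollary \ref{cor-c}, both inequalities in \eqref{eq-face} are equalities for $F$. Thus every doubled edge belongs to $F$ and is in the equality case of Lemma \ref{lem-balance}. In particular, $\Gamma_e$ is a loop of angle $\theta<\pi$, the edge $e$ is innermost, and $m_e=w_e=2\cos(\theta/2)$.

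For $0<s<L(e)$ one has $P(F)+w_es<c(F)=\omega$. Let $\gamma_s$ and $F'$ be given by Lemma \ref{lem-slide}. Since $F'$ is not small, $c(F')=\omega$, and so $K=0$ between $\Gamma_e$ and $\gamma_s$. This is impossible if $K>0$, which completes the proof of Theorem \ref{thm-sphere}.

Let $M$ be a disk. The loop $\Gamma_e$ bounds a face of total curvature $\pi+\theta$. Since $\int_MK<2\pi$, there is only one such face, and so $e$ is the only doubled edge. The part of $\widehat F$ between $\Gamma_e$ and $\gamma_s$ is a flat convex quadrilateral. It has two sides of length $s$ which make angles $\pi-\theta/2$ with $\Gamma_e$, so it is an isosceles trapezoid. Hence $L(\gamma_s)=L(\Gamma_e)+m_es$, and $\gamma_s$ makes the angle $\theta/2$ with $e$ at both ends.

As $s\to L(e)$, these geodesics converge to a geodesic loop $\gamma$ based at the final point $y$ of $e$. It is simple, because transverse self-intersections would persist in the $\gamma_s$. The two unit vectors leaving $y$ along $\gamma$ add up to $m_e$ times the unit vector leaving $y$ along $e$. So replacing $\Gamma_e$ and $e$ by $\gamma$ turns $V$ into a network $V'$ of the same length. No edge of $V'$ is doubled: the simple loop $\gamma$ separates $M$, and each other edge still has an unchanged face on exactly one side. By Proposition \ref{prop-eq}, $V'$ is the loop $\gamma$ with multiplicity one, and $y\in\partial M$. Therefore $V$ consists of $\Gamma_e$ and $e$, and it is as described in (c).
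\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Let $I(M)$ be the least perimeter of a set with half the volume. Every sweepout contains the boundary of such a set, so $\omega(M)\geq I(M)$.

Let $T$ be the flat hexagonal torus with systole $\sqrt3$ and area $3\sqrt3/2$. The boundary of a smooth domain of $T$ has at least two non-contractible components, or else the domain or its complement lifts to the plane. Hence
$$I(T)\geq\min\Big\{2\sqrt3,\ \big(3\sqrt3\,\pi\big)^{1/2}\Big\}=2\sqrt3.$$
The quotient of $T$ by a rotation of order six is a sphere with cone points $p,q,z$ of orders $2,3,6$. It satisfies
$$I\geq\frac{I(T)}6\geq\frac1{\sqrt3}>\frac12=d(p,q).$$
Round off $z$ in a very small neighborhood, keeping $K\geq0$. Then multiply the metric by $e^{2tf}$, where $\Delta f=K-\overline K$, $\overline K>0$ is the average of $K$, and $t>0$ is small. By compactness and lower semicontinuity of the perimeter, the strict inequality survives. The result is an orbifold $X$ with $K>0$, with just two cone points, of orders $2$ and $3$, and with $I(X)>d(p,q)$.

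This orbifold is the quotient of $S^3$ by the circle action $(z_1,z_2)\mapsto(e^{2i\tau}z_1,e^{3i\tau}z_2)$. Choose a connection form $\eta$ such that $d\eta$ is a constant $a\neq0$ times the area form of $X$, and let $g_\varepsilon=g_X+\varepsilon^2\eta^2$. The curvature operator has the eigenvalues $K-\frac34a^2\varepsilon^2$ and $\frac14a^2\varepsilon^2$, which are positive for small $\varepsilon$.

The regular fibers all have length $2\pi\varepsilon$, so the preimage $V$ of a shortest geodesic from $p$ to $q$ is minimal. Two sheets of $V$ meet at the angle $\pi$ along the fiber over $p$, and three meet at angles $2\pi/3$ along the fiber over $q$. Thus $V$ is a stationary integral varifold of mass $2\pi\varepsilon\,d(p,q)$.

Split the derivative of $1_E$ into horizontal and vertical parts, measured with $g_1$. Then
$$\varepsilon^{-1}P_{g_\varepsilon}(E)=\int\big(|D_H1_E|^2+\varepsilon^{-2}|D_V1_E|^2\big)^{1/2}.$$
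Sets with half the volume for which this stays bounded subconverge, as $\varepsilon\to0$, to the preimage of a set with half the area of $X$. Hence
$$\liminf_{\varepsilon\to0}\varepsilon^{-1}I(S^3,g_\varepsilon)\geq2\pi I(X)>2\pi\,d(p,q).$$
So $\|V\|(S^3)<I(S^3,g_\varepsilon)\leq\omega(S^3,g_\varepsilon)$ for small $\varepsilon$.

Fix such an $\varepsilon$, and let $(D^m,g_D)$ be a strictly convex spherical cap. The metric $g_\varepsilon+\delta^2g_D$ has $\Ric>0$. The same compactness argument, with $D$ as the fiber, shows that the mass of $V\times D$ is less than $I(S^3\times D)$ for small $\delta$. Finally, take the metric $h^2g_\varepsilon+\delta^2g_D$, where $h$ is a function on $D$ which is $C^2$-close to $1$ and has $\partial_\nu h>0$ on $\partial D$. The boundary becomes strictly convex, while $\Ric>0$ and the strict inequality persist. Since $h$ is constant on each copy of $S^3$, the varifold $V\times D$ remains stationary with free boundary.
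\end{proof}

\subsubsection*{Remark} A shortest closed geodesic $S$ of the torus $T$ has $S_0=S$ and $\omega(T)\geq I(T)\geq2L(S)$. So the coefficient of $\Hh^n(S_0)$ in Theorem \ref{thm-high} is sharp.

\end{document}
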